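\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{defin}[theorem]{Definition}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\V{{\mathcal V}}
\newcommand\HH{{\mathcal H}}
\newcommand\KK{{\mathcal K}}
\newcommand\Om{\Omega}
\newcommand\z{\zeta}
\newcommand\vare{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\dist{\operatorname{dist}}
\newcommand\conv{\operatorname{conv}}
\newcommand\car{Carath\'eodory\ }
\def\bp{{\sc Proof: }}
\def\ep{{}{\hfill $\Box$} \vskip 5pt \par}
\def\oec{{}{\hspace*{\fill} $\lhd$} \vskip 5pt \par}

\title{Carath\'eodory sets and extension sets\\ in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

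\begin{document}
\maketitle

{\sc Abstract:}
We determine which irreducible curves occur as relatively polynomially convex
Carath\'eodory sets in bounded convex domains. They are exactly the plane
domains bounded by finitely many circles. Each of these can be embedded so that
all bounded matrix-valued holomorphic functions extend with the same norm, but
only for the disk can the extension be linear. In contrast, every strongly
pseudoconvex domain, of any dimension, embeds in a convex domain with a linear
extension operator of norm as close to one as we please.

\section{Introduction}

Write $\D$ for the open unit disk and $\rho$ for its pseudo-hyperbolic metric.
The \car distance on a complex space $\V$ is
\[
c_\V(p,q) = \sup \{ \rho(\phi(p),\phi(q)) : \phi \in {\rm Hol}(\V,\D) \}.
\]

\begin{defin}
Let $\V$ be an analytic subvariety of a domain $\Om \subseteq \C^d$.
It is a {\em \car set} for $\Om$ if $c_\V = c_\Om$ on $\V \times \V$.
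It has the {\em extension property} if every bounded holomorphic function on
$\V$ extends holomorphically to $\Om$ with the same supremum norm, and the
{\em complete extension property} if this also holds for matrix-valued functions.
\end{defin}

Retracts of $\Om$ have the complete extension property, and sets with the
extension property are \car sets. A central problem, going back to Rudin
\cite{rud69}, is to understand how far such sets can be from retracts.
If $\Om$ is only required to be pseudoconvex, every connected variety occurs
\cite{akm1}. If $\Om$ is convex, Lempert's theory applies, and the results in the
literature point towards rigidity. For example, Kosi\'nski and McCarthy proved
that, up to automorphisms, the tridisk contains just one algebraic \car set
that is not a retract \cite{km25}. Results of this kind use the special shape of
$\Om$, and leave open what convexity by itself imposes on $\V$.

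We answer this for irreducible curves, with no assumption on the dimension or
the boundary of $\Om$. By a {\em circle domain} we mean $\D$ with finitely many
(possibly no) disjoint closed disks of positive radius removed.
Relative polynomial convexity, the usual regularity hypothesis in the subject,
is recalled in Definition~\ref{defpc}; every algebraic subset satisfies it.

\begin{theorem}
\label{thmA}
Let $\Om$ be a bounded convex domain, and let $\V$ be an irreducible, relatively
polynomially convex, one dimensional analytic subvariety. If $\V$ is a \car set
for $\Om$, then $\V$ is nonsingular and biholomorphic to a circle domain.
\end{theorem}

So convexity rules out cusps, nodes, handles and infinite connectivity.
It rules out nothing else, even if one asks for the complete extension property.

\begin{theorem}
\label{thmB}
Every circle domain is biholomorphic to an algebraic subset of a bounded convex
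domain that has the complete extension property.
\end{theorem}

We prove these theorems in Sections~\ref{secA} and \ref{secB}. The convex domain in
Theorem~\ref{thmB} is explicit: it is the convex hull of a rational moment curve.
Retracts of convex domains are contractible, so these sets are not retracts
once they have a hole.

In \cite{km25} it is shown that an isometric linear extension operator forces
$\V$ to be a retract when $\Om$ is convex and balanced, and one of three further
conditions holds. For irreducible curves, convexity suffices. This is proved in
Section~\ref{secC}.

\begin{theorem}
\label{thmC}
Let $\Om$ and $\V$ be as in Theorem~\ref{thmA}. If there is an isometric linear
extension operator $E : H^\infty(\V) \to H^\infty(\Om)$, then $\V$ is
biholomorphic to $\D$ and is a retract of $\Om$.
\end{theorem}

Our last result, proved in Section~\ref{secD}, holds in all dimensions. It shows
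that both the obstruction from the genus and the obstruction from linearity
disappear if the norm may increase by any fixed amount.

\begin{theorem}
\label{thmD}
Let $G$ be a relatively compact, smoothly bounded, strongly pseudoconvex domain
in a Stein manifold, and let $\kappa > 1$. Then $G$ is biholomorphic to a
relatively polynomially convex submanifold $\V$ of a bounded convex domain $\Om$
for which there is a linear extension operator
$E : H^\infty(\V) \to H^\infty(\Om)$ with $\|E\| < \kappa$.
\end{theorem}

\section{History}

Agler and McCarthy \cite{am03} proved that relatively polynomially convex sets
with the extension property in the bidisk are retracts. The same is true in the
ball, and in strictly convex domains in $\C^2$ \cite{km19}. Maciaszek proved it
for one dimensional algebraic subsets of the polydisk \cite{mac19}. Linear
extension operators on the polydisk were studied by Rudin \cite{rud69} and by
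Guo, Huang and Wang \cite{ghw08}.

\car sets were introduced by Kosi\'nski and Zwonek \cite{kz21}, who showed that
the surface $x+y+z = xy+yz+zx$ in $\D^3$ is one. This is the exceptional set of
\cite{km25}. Kosi\'nski and McCarthy have since found related surfaces in higher
dimensional polydisks \cite{km26a}, and proved that the exceptional set has the
complete extension property \cite{km26b}.

Agler, Lykova and Young \cite{aly19} found singular sets with the extension
property in the symmetrized bidisk, which is not convex. This led Agler,
Kosi\'nski and McCarthy to fix $\V$ and vary $\Om$.

\begin{theorem}\cite{akm1}
Let $\V$ be a connected analytic subvariety of a pseudoconvex domain $\Om$.
Then $\V$ has the extension property in some pseudoconvex domain $\Om_1$ with
$\V \subseteq \Om_1 \subseteq \Om$.
\end{theorem}

The matrix-valued version is in \cite{akm2}. In \cite{akm1} they also found
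convex domains for two singular varieties, namely two crossed disks and the cone
$\{ z \in \D^3 : z_3^2 = z_1 z_2\}$. So Theorem~\ref{thmA} needs both the
irreducibility and the dimension of $\V$ to exclude singularities.

Our proofs draw on several older ideas. The degree of a \car extremal function
can change as the base points move; see Gouma \cite{gou98} and Yamada
\cite{yam01} for surfaces with hyperelliptic double, and Knese \cite{kne07} for
the cusp. Theorem~\ref{thmA} rests on showing that this cannot happen inside a
convex domain. Lemma~\ref{leminner} is a version of Fisher's theorem on Ahlfors
functions \cite{fis69}. The reduction of the extension problem to extreme
functions of positive real part was used for the crossed disks in \cite{akm1}.
On a circle domain the scalar extreme points are classical \cite{hei85,ahr08},
and the matrix-valued ones, which are much more complicated, were studied by Ball
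and Guerra Huam\'an \cite{bg}. We use maximal dilations instead, following
Dritschel and McCullough \cite{dm05}.

\section{Definitions and auxiliary results}

\begin{defin}
\label{defpc}
Let $\V$ be an analytic subvariety of a bounded domain $\Om$, and let $\widehat\V$
be the polynomially convex hull of its closure. We call $\V$ {\em relatively
polynomially convex} if $\widehat\V \cap \Om = \V$. We call it an {\em algebraic
subset} if it is the intersection of $\Om$ with an algebraic set.
\end{defin}

A function on $\V$ is holomorphic if it is locally the restriction of a
holomorphic function on an open subset of $\C^d$. We write $\T$ for the unit
circle. We need Lempert's theorem \cite{lem81} in the form given to it by Royden
and Wong; see \cite[Sec.~11.2]{jp13}.

\begin{theorem}
\label{thmlem}
Let $p \neq q$ be points in a bounded convex domain $\Om \subset \C^d$, and let
$s = c_\Om(p,q)$. There are holomorphic maps $f : \D \to \Om$ and
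$\Phi : \Om \to \D$ with $f(0) = p$, $f(s) = q$ and $\Phi \circ f = {\rm id}$,
and there is $\tilde f \in H^1(\D,\C^d)$, such that
$X(\z,z) = \tilde f(\z) \cdot (z - f(\z))$ satisfies, for every $z \in \Om$,
\[
X(\Phi(z),z) = 0, \qquad \re\big( \bar\z X(\z,z) \big) < 0
\quad \text{for a.e. } \z \in \T .
\]
\end{theorem}

\begin{defin}
A {\em Lempert pair} consists of $\Phi \in {\rm Hol}(\Om,\D)$ and a zero-free
holomorphic function $W$ on $\D \times \Om$ such that
$X(\z,z) := (\Phi(z) - \z)W(\z,z)$ is affine in $z$, and
\[
P_z(\z) := \frac{W(\z,z)}{1 - \overline{\Phi(z)}\z}
\]
has nonnegative real part. We write $w(z) = W(\Phi(z),z)$.
\end{defin}

The function $\Phi$ of Theorem~\ref{thmlem} belongs to a Lempert pair. Indeed,
put $W = X/(\Phi - \z)$. Since $(\tau-\z)(1-\bar\tau\z) = -\z|1-\bar\tau\z|^2$
for $\z \in \T$, the function $P_z \in H^1$ has positive real part a.e. on $\T$,
and hence on $\D$.

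In any Lempert pair, $W$ omits $(-\infty,0]$. Fix $z_0 \in \Om$, and always
multiply $W$ by a positive constant so that $|W(0,z_0)| = 1$. The theorems of
Montel and Hurwitz then show that, for compact $C \subset \Om$, the Lempert
pairs for which $\Phi$ has a zero in $C$ form a compact set under locally uniform
convergence. As the functions $X$ are affine in $z$, they converge locally
uniformly on all of $\D \times \C^d$ whenever the pairs converge.

The next lemma is the uniqueness part of the Berkson--Porta formula \cite{bp78}.

\begin{lemma}
\label{lembp}
Let $\tau_1,\tau_2 \in \overline\D$, and let $P_1,P_2 \not\equiv 0$ be holomorphic on
$\D$ with nonnegative real part. If
$(\tau_1-\z)(1-\bar\tau_1\z)P_1 = (\tau_2-\z)(1-\bar\tau_2\z)P_2$,
then $\tau_1 = \tau_2$.
\end{lemma}
\bp
The $P_i$ have no zeros, so this is clear if some $\tau_i$ is in $\D$. If the
$\tau_i$ are distinct points of $\T$, then $P_1/P_2$ is the square of a M\"obius
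map that is real on $\T$. So it is nonconstant and takes a negative value in $\D$.
But a negative value forces $P_1$ and $P_2$ to be imaginary constants.
\ep

\section{Curves that are \car sets}
\label{secA}

In this section we prove Theorem~\ref{thmA}, and $\Om$ and $\V$ satisfy its
hypotheses. We shall show that the \car extremals of $\V$ depend continuously on
the base points in the supremum norm. The theorem then follows by evaluating them
at a fixed point of the Shilov boundary.

Let $A = H^\infty(\V)$, with maximal ideal space ${\mathcal M}$ and Shilov
boundary $\Gamma$. By the maximum principle, $\Gamma$ lies in the closure in
${\mathcal M}$ of $\V \setminus C$, for every compact $C \subset \V$.
Call $\phi \in A$ {\em inner} if $|\phi| = 1$ on $\Gamma$.

\begin{lemma}
\label{lempole}
(i) For each regular point $x$ of $\V$ there is a meromorphic function $g$ on $\V$
whose only pole is a simple pole at $x$, and which is bounded off each
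neighborhood of $x$.

(ii) $\V$, with its usual topology, is an open subset of ${\mathcal M}$.
\end{lemma}
\bp
Let $x$ be any point of $\V$. Choose an affine function $t$ and a ball
$B \Subset \Om$ centered at $x$ so that $x$ is the only zero of $t$ on
$\V \cap \overline B$. If $x$ is regular, make the zero simple. As
$\widehat\V \cap \Om = \V$, there is a Stein neighborhood $U$ of $\widehat\V$ that
misses $\{t = 0\} \cap \partial B$. Solving a Cousin problem, we get a meromorphic
$g$ on $U$, holomorphic off $\{t=0\} \cap B$, with $g - 1/t$ holomorphic on
$U \cap B$. This proves (i).

The coordinate functions give a continuous map ${\mathcal M} \to \widehat\V$. For
(ii) it suffices to show that any $\chi \in {\mathcal M}$ lying over $x$ is
evaluation at $x$. By the Oka--Weil theorem $tg$ is a uniform limit of polynomials
on $\widehat\V$, so $\chi(tg) = 1$. If $f \in A$ vanishes at $x$, then
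$f^m g \in A$ for some $m$, by the Nullstellensatz. So
$\chi(f)^m = \chi(f^m tg) = \chi(t)\chi(f^m g) = 0$.
\ep

Let $\Sigma$ be the closure in $\V \times \V \times (\C^d \setminus \{0\})$ of
\[
\Sigma_0 = \{ (p,q,\lambda(q-p)) : p \neq q,\ \lambda \in \C \setminus \{0\} \}.
\]
Given $f \in A$, extend it by Cartan's theorem to a holomorphic function $F$ on
$\Om$, and put
\[
L_\sigma f = \int_0^1 dF_{p + s(q-p)}(v)\, ds, \qquad \sigma = (p,q,v) \in \Sigma .
\]
This is continuous in $\sigma$ and equals $\lambda(f(q)-f(p))$ on $\Sigma_0$, so it
does not depend on $F$. By the uniform boundedness principle each $L_\sigma$ is
bounded. If $g(p) = 0$, then
\begin{equation}
\label{eqmod}
L_\sigma(fg) = f(q) L_\sigma g .
\end{equation}
Let $A_p = \{ g \in A : g(p) = 0\}$. Since $L_\sigma(z_j - p_j) = v_j$, the
functional $L_\sigma$ does not vanish on $A_p$. An {\em extremal} for $\sigma$ is
a function $\phi$ in the closed unit ball of $A_p$ with
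$L_\sigma \phi = \| L_\sigma|_{A_p} \|$.

\begin{lemma}
\label{leminner}
Each $\sigma \in \Sigma$ has at most one extremal, and it is inner.
\end{lemma}
\bp
Represent $L_\sigma|_{A_p}$ by a measure $\nu$ on $\Gamma$ of the same norm, and let
$K$ be its support. Any extremal satisfies $\phi\nu = |\nu|$, so it is enough to
show that $K = \Gamma$. Let
\[
\widetilde K = \{ \chi \in {\mathcal M} : |\chi(f)| \le \|f\|_K \text{ for all } f \in A\}.
\]
Applying \eqref{eqmod} to the powers of $f$, we get $q \in \widetilde K$. By
Shilov's idempotent theorem an isolated point of $\widetilde K$ lies in $K$, and by
Lemma~\ref{lempole}(ii) we have $q \notin \Gamma$. So $q$ is not isolated in
$\widetilde K$, and $\widetilde K$ contains a regular point of $\V$.

Let $x$ be any such point. Take $g$ from Lemma~\ref{lempole}(i), with $|g| \le M$
off a compact set, and define $T : A \to A$ by $Tf = (f - f(x))g$. Then
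$|Tf| \le M|f - f(x)|$ on $\Gamma$, so $\|Tf\|_K \le 2M\|f\|_K$. The Taylor
coefficients of $f$ in the local coordinate $1/g$ are $(T^nf)(x)$, and these are
bounded by $(2M)^n\|f\|_K$. So $|f| \le 2\|f\|_K$ on a neighborhood of $x$ that does
not depend on $f$. Taking powers of $f$, we see that this neighborhood lies in
$\widetilde K$.

The regular part of $\V$ is connected and dense, so $\V \subseteq \widetilde K$.
Thus $K$ is a boundary for $A$, and $K = \Gamma$.
\ep

The next two lemmas are where convexity enters.

\begin{lemma}
\label{lemw}
If $(\Phi,W)$ is a Lempert pair and $\Phi|_\V$ is inner, then $w$ is constant on $\V$.
\end{lemma}
\bp
For $0 < t < 2\pi$, let $w_t(z) = W(e^{it}\Phi(z),z)$. This function is holomorphic
and omits $(-\infty,0]$, so $\exp(\pm i \operatorname{Log} w_t)$ are both in $A$.
Since $\re P_z \ge 0$,
\[
\big| \operatorname{Arg} w_t(z) - \operatorname{Arg}(1 - e^{it}|\Phi(z)|^2) \big| \le \pi/2 .
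\]
As $z \in \V$ tends to a point of $\Gamma$, we have $|\Phi(z)| \to 1$, and the
second argument tends to $(t-\pi)/2$. As $\Gamma$ is a boundary for $A$, we get
\[
t/2 - \pi \ \le\ \operatorname{Arg} w_t \ \le\ t/2 \qquad \text{on } \V .
\]
Letting $t \to 0$ gives $\operatorname{Arg} w \le 0$, and letting $t \to 2\pi$ gives
$\operatorname{Arg} w \ge 0$. So $w$ is real on $\V$, and hence constant there.
\ep

\begin{lemma}
\label{lemcpt}
Let $C \subset \Om$ be compact. The functions $\Phi|_\V$, where $(\Phi,W)$ ranges over
the Lempert pairs such that $\Phi$ has a zero in $C$ and $w$ is constant on $\V$,
form a norm compact subset of $A$.
\end{lemma}
\bp
These pairs form a compact set under locally uniform convergence. Suppose
$(\Phi_n,W_n) \to (\Phi,W)$, so the constants $w_n$ tend to $w \neq 0$. We must show
that $\Phi_n(z_n) - \Phi(z_n) \to 0$ for every sequence $z_n$ in $\V$. We may assume
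that $z_n \to b \in \overline\Om$, that $\tau_n := \Phi_n(z_n) \to \tau$, and that
$\Phi(z_n) \to \tau'$. Write
\[
X_n(\z,z_n) = (\tau_n - \z)(1 - \bar\tau_n\z)P_n(\z), \qquad \re P_n \ge 0 .
\]
The left-hand side tends to $X(\z,b)$, so $P_n$ tends locally uniformly to some $P$
with $\re P \ge 0$. The growth estimate for functions with nonnegative real part gives
\[
|w_n| = (1-|\tau_n|^2)|P_n(\tau_n)| \le (1+|\tau_n|)^2 |P_n(0)| \le 4|P_n(0)| .
\]
Therefore $P \not\equiv 0$, and $X(\z,b) = (\tau-\z)(1-\bar\tau\z)P(\z)$. The same
argument, applied to the constant sequence $(\Phi,W)$, gives such a factorization
with $\tau'$. By Lemma~\ref{lembp}, $\tau = \tau'$.
\ep

\begin{prop}
\label{propcont}
Every $\sigma \in \Sigma$ has an extremal $\phi_\sigma$, and the map
$\sigma \mapsto \phi_\sigma$ is continuous in the norm of $A$.
\end{prop}
\bp
Let $p \neq q$. As $\V$ is a \car set, the restriction $\phi_{p,q}$ of the function
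$\Phi$ from Theorem~\ref{thmlem} is the extremal for $(p,q,q-p)$. It is inner. By
Lemmas~\ref{lemw} and \ref{lemcpt}, for every compact $C \subset \V$,
\begin{equation}
\label{eqcpt}
\{ \phi_{p,q} : p \in C,\ q \in \V \setminus \{p\} \}
\quad \text{is relatively compact in } A .
\end{equation}
Multiplying $v$ by $\lambda$ multiplies the extremal by $\bar\lambda/|\lambda|$.
So if $\sigma_n = (p_n,q_n,v_n)$ in $\Sigma_0$ tends to $\sigma = (p,q,v)$ in $\Sigma$,
the sequence $\phi_{\sigma_n}$ is relatively compact. Let $\phi \in A_p$ be a limit
point. For $g$ in the unit ball of $A_p$, comparison with $g - g(p_n)$ gives
\[
|L_{\sigma_n} g| \le (1 + |g(p_n)|)\, L_{\sigma_n}\phi_{\sigma_n} .
\]
In the limit, $|L_\sigma g| \le L_\sigma\phi$. So $\phi$ is the unique extremal for
$\sigma$, and $\phi_{\sigma_n} \to \phi_\sigma$. Since $\Sigma_0$ is dense, continuity on
$\Sigma$ follows.
\ep

{\sc Proof of Theorem \ref{thmA}.}
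Fix $\chi_0 \in \Gamma$ and let $\Theta(\sigma) = \chi_0(\phi_\sigma)$. Then
$\Theta : \Sigma \to \T$ is continuous, and
\begin{equation}
\label{eqtheta}
\Theta(p,q,\lambda v) = \frac{\bar\lambda}{|\lambda|}\,\Theta(p,q,v).
\end{equation}

{\sc Claim 1.} $\V$ is nonsingular.

Suppose $x$ is singular. If $\V$ has two branches at $x$, with injective
parametrizations $\gamma_1$ and $\gamma_2$ sending $0$ to $x$, let
$g(\xi,\eta) = \gamma_2(\eta) - \gamma_1(\xi)$. Otherwise there is one branch, whose
injective parametrization $\gamma$ has $\gamma'(0) = 0$, and we let
$g(\xi,\eta) = (\gamma(\eta) - \gamma(\xi))/(\eta - \xi)$. In both cases $g$ is a
holomorphic map from a neighborhood of $0$ in $\C^2$ to $\C^d$, with an isolated
zero at $0$.

Let $Y \subseteq {\mathbb P}^{d-1}$ be the set of limit points of $[g]$ at $0$. It is a
fiber of the graph of a meromorphic map, so it is algebraic. It meets every
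hyperplane $\{\ell = 0\}$, because a scalar function $\ell \circ g$ of two variables
has no isolated zeros. So $Y$ contains a curve, and the tautological line bundle,
which has negative degree on this curve, has no continuous zero-free section over
$Y$. But $(x,x,v) \in \Sigma$ whenever $[v] \in Y$, and by \eqref{eqtheta} the map
$[v] \mapsto \Theta(x,x,v)\,v/|v|$ is such a section.
\oec

{\sc Claim 2.} The Riemann surface $\V$ has genus zero.

Otherwise it contains smooth simple closed curves $\alpha$ and $\beta$ that meet at
exactly one point $x$, transversally. The function $\theta(p,q) = \Theta(p,q,q-p)$
is continuous on the punctured torus $(\alpha\times\beta) \setminus \{(x,x)\}$.
Let $\xi$ and $\eta$ be the values at $p$ and $q$ of a local coordinate at $x$. Then
\[
\theta(p,q) = \frac{\overline{\eta-\xi}}{|\eta-\xi|}\
\Theta\Big(p,q,\frac{q-p}{\eta-\xi}\Big),
\]
and the last factor extends continuously to $(x,x)$. By transversality, $\theta$ has
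winding number $\pm1$ on a small loop around the puncture. This is impossible,
since that loop is a boundary in the punctured torus.
\oec

{\sc Claim 3.} Each $\phi_{p,q} : \V \to \D$ is proper.

Fix $p$, and let ${\mathcal E}$ be the norm closure of $\{\phi_{p,q} : q \neq p\}$.
It consists of inner functions, it is compact by \eqref{eqcpt}, and it is connected
by Proposition~\ref{propcont}. Suppose that $\phi \in {\mathcal E}$, and that
$|\phi(q_n)| \le r < 1$ for a sequence $q_n \in \V$ tending to $\partial\Om$. Passing to
a subsequence, $\phi_{p,q_n}$ converges in norm to some $\psi \in {\mathcal E}$. Let
$\chi \in {\mathcal M}$ be a cluster point of the $q_n$. As $\Om$ is convex,
$\phi_{p,q_n}(q_n) = c_\Om(p,q_n) \to 1$, so $\chi(\psi) = 1$.

Thus ${\mathcal E}_1 = \{ f \in {\mathcal E} : |\chi(f)| = 1\}$ is closed, contains $\psi$,
and does not contain $\phi$. We get a contradiction by showing that it is open. Let
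$f_0 \in {\mathcal E}_1$, let $a = \chi(f_0)$, and let $f \in {\mathcal E}$ satisfy
$\|f - f_0\| < 1$. Let $\mu$ be a probability measure on $\Gamma$ representing $\chi$.
On its support $f_0 = a$, so
\[
\bar f = 1/f = \bar a \sum_{n \ge 0} (1 - \bar a f)^n
\]
uniformly there. Integrating, we get $\overline{\chi(f)} = 1/\chi(f)$, so
$f \in {\mathcal E}_1$.
\oec

Let $\phi : \V \to \D$ be proper, of degree $n$. Each set $\{|\phi| > r\}$ has at most
$n$ components, so $\V$ has at most $n$ ends. By Claim 2 it is therefore a finitely
connected plane domain. It has no isolated boundary point, because $\phi$ would
extend across such a point and attain modulus $1$ there. By Koebe's theorem, $\V$ is
biholomorphic to a circle domain.
\ep

\section{Circle domains have the extension property}
\label{secB}

Let $D$ be the circle domain obtained by removing from $\D$ the disks
$|x - c_j| \le r_j$, for $2 \le j \le k$. Put
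\[
u_1(x) = x, \qquad u_j(x) = \frac{r_j}{x - c_j}, \qquad
D_R = \{ x : |u_j(x)| < R \text{ for all } j \}.
\]
So $D = D_1$, and its boundary circles are $C_j = \{|u_j| = 1\}$. Let
\[
\gamma_N = (u_j^n)_{1 \le j \le k,\ 1 \le n \le N} : D \to \C^{kN},
\qquad \Om_N = \conv \gamma_N(D).
\]
No nonconstant real affine function attains its maximum on $\gamma_N(D)$, so
$\Om_N$ is open. It lies in the polydisk, so $\gamma_N(D)$ is its intersection with
the algebraic curve $\gamma_N(\C \setminus \{c_2,\dots,c_k\})$. Theorem~\ref{thmB} is
contained in the following statement.

\begin{theorem}
\label{thmB2}
For all large $N$, the set $\gamma_N(D)$ has the complete extension property in $\Om_N$.
\end{theorem}

If $k=1$ then $\gamma_N(D)$ is a retract, so assume $k \ge 2$. We first dilate an
arbitrary function to an operator-valued inner function that continues across
$\partial D$ with uniform bounds. We then extend the inner function by solving a fixed
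point equation that is affine in $z$, as in Theorem~\ref{thmlem}.

Fix $x_0 \in D$. In this section a {\em uniform} bound is one that depends only on $D$
and $x_0$. Let $\omega_x$ be harmonic measure at $x$, let $\omega = \omega_{x_0}$, and
let $P(x,\cdot) = d\omega_x/d\omega$. Define $Q_i \in C(\partial D)$ by letting
$Q_i\,d\omega$ be arc length times the outer normal derivative of
$x \mapsto \omega_x(C_i)$. Then
\begin{equation}
\label{eqQ}
Q_i > 0 \text{ on } C_i, \quad Q_i < 0 \text{ on } \partial D \setminus C_i,
\quad \sum_i Q_i = 0, \quad \int Q_i\, d\omega = 0 .
\end{equation}
The positive harmonic functions on $D$ are the integrals $\int P(x,a)\,d\mu(a)$ with
$\mu \ge 0$, and the periods of the conjugate function are $\int Q_i\,d\mu$; see
\cite{ahr08}.

\begin{defin}
A {\em model} $(\KK,\pi,\HH)$ consists of a unital $*$-representation $\pi$ of
$C(\partial D)$ on a separable Hilbert space $\KK$, and a closed subspace $\HH$ with
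$P_\HH\pi(Q_i)|_\HH = 0$ for all $i$. A model $(\KK',\pi',\HH')$ {\em dilates} it if
$\pi$ is a subrepresentation of $\pi'$ and $\HH \subseteq \HH'$. Write
$E_j = \pi(1_{C_j})$. The model is {\em full} if $E_j\HH = E_j\KK$ for all $j$.
\end{defin}

A model determines a unique holomorphic $h : D \to B(\HH)$ with
\[
h(x_0) = 1, \qquad \re h(x) = P_\HH\, \pi(P(x,\cdot))|_\HH .
\]
By Naimark's theorem, every matrix-valued holomorphic $h$ with $\re h \ge 0$ and
$h(x_0) = 1$ arises in this way. If one model dilates another, then the function of
the smaller is the compression of the function of the larger. For $\xi \in \HH$, the
equation $\langle \pi(Q_j)\xi,\xi\rangle = 0$ and the signs in \eqref{eqQ} give a uniform
$c > 0$ with
\begin{equation}
\label{eqlow}
\|E_j\xi\| \ge c\|\xi\| .
\end{equation}

\begin{lemma}
\label{lemfull}
Every model has a full dilation.
\end{lemma}
\bp
We begin with the exhaustion argument of \cite{dm05}. Build a chain of dilations
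$(\KK_n,\pi_n,\HH_n)$ as follows. At step $n$ take a vector $y_n \in \KK_n$, and choose
the next model so that $\dist(y_n,\HH_{n+1})$ is within $1/n$ of its infimum over all
dilations of the $n$th model. Arrange that each vector in a countable dense subset of
each $\KK_m$ is used infinitely often. The completed union $(\KK,\pi,\HH)$ is a model,
and no dilation of it decreases $\dist(y,\HH)$ for any $y \in \KK$. We show that it is
full. Let
\[
{\mathcal N} = \{ y \in \KK : P_\HH\pi(Q_i)y = 0 \text{ for all } i \} \supseteq \HH .
\]

{\sc Claim.} ${\mathcal N} = \HH$.

Suppose $0 \neq y \in {\mathcal N} \ominus \HH$. The real numbers
$t_i = \langle\pi(Q_i)y,y\rangle$ satisfy every linear relation that the $Q_i$ do. So
there is a real $g \in C(\partial D)$ with $\int Q_i g\,d\omega = -t_i$ for all $i$. By
\eqref{eqQ} we can add a constant and assume $g > 0$. Then
$\KK' = \KK \oplus L^2(g\omega)$ and $\HH' = \HH \oplus \C(y \oplus 1)$ define a dilation,
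and $\dist(y,\HH') < \|y\| = \dist(y,\HH)$. This is a contradiction.
\oec

Let $A_{ij} = P_\HH\pi(Q_i)E_j|_\HH$. These operators are self-adjoint. By \eqref{eqQ}
and \eqref{eqlow} there is $c' > 0$ with $A_{ij} \le -c'$ for $i \neq j$. All row sums
and all column sums of ${\bf A} = (A_{ij})$ vanish. So ${\bf A}$ maps $\HH^k$ into
$\HH_0^k = \{ (\xi_i) : \sum\xi_i = 0\}$, and
\[
2\re\langle {\bf A}\xi,\xi\rangle
= -\sum_{i \neq j} \langle A_{ij}(\xi_i-\xi_j),\xi_i-\xi_j\rangle
\ \ge\ c'\sum_{i \neq j}\|\xi_i-\xi_j\|^2 .
\]
Thus ${\bf A}$ is coercive on $\HH_0^k$, and hence invertible there. Given $y \in \KK$,
the vector $(P_\HH\pi(Q_i)y)_i$ is in $\HH_0^k$, so it equals ${\bf A}\xi$ for some $\xi$.
Then $y - \sum_j E_j\xi_j \in {\mathcal N} = \HH$, and so $E_jy \in E_j\HH$ for each $j$.
\ep

\begin{lemma}
\label{lemunif}
There are uniform constants $1 < R_1 < R_2$ and $\theta < 1$ such that the following
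holds. If $h$ is the function of a full model, then $\Psi = (h-1)(h+1)^{-1}$ continues
holomorphically, with a uniform bound, to a neighborhood of $\overline{D_{R_2}}$. It is
unitary on $\partial D$, and on $\overline{D_{R_2}} \setminus D_{R_1}$ it is invertible with
$\|\Psi^{-1}\| \le \theta$.
\end{lemma}
\bp
On $D$ we have $\|\Psi\| \le 1$ and $\Psi(x_0) = 0$, so $\|\Psi(x)\| \le c_D(x_0,x)$.
Fix $j$, and use $u = u_j$ as a coordinate near $C_j$. Let $\beta$ be the density of
normalized arc length on $C_j$ with respect to $\omega$, extended by $0$ to the other
circles. For each $a \in \partial D$, the function
\[
P(x,a) - \beta(a)\re\frac{u(a)+u(x)}{u(a)-u(x)}
\]
has zero boundary values on $C_j$, since the singularities of the two Poisson kernels
cancel. By the maximum principle and reflection, it is harmonic and bounded on a fixed
annulus around $C_j$, uniformly in $a$.

Let $U$ be the unitary operator $\pi(u1_{C_j})$ on $E_j\KK$, and let
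$B = \pi(\beta^{1/2})|_\HH : \HH \to E_j\KK$. By fullness and \eqref{eqlow}, $B$ is
invertible, and $B$ and $B^{-1}$ are uniformly bounded. Define $g$ by
\[
h = B^*(U+u)(U-u)^{-1}B + g .
\]
The previous paragraph applies to $\re g$, and $h$ is uniformly bounded on compact
subsets of $D$. So $g$ continues holomorphically to a fixed annulus around $C_j$, with
a uniform bound, and $\re g = 0$ on $C_j$.

Put $g_1 = (B^*)^{-1}(g+1)B^{-1}$. Then $h + 1 = B^*T(U-u)^{-1}B$, where
\[
T = (U+u) + g_1(U-u) = (1+g_1)U + u(1-g_1).
\]
On $C_j$ the operator $\re g_1 = (BB^*)^{-1}$ is uniformly bounded below, so the norm of
$(1+g_1)^{-1}(1-g_1)$ is uniformly less than $1$. Therefore $T$ has a uniformly bounded
inverse on $C_j$. By Cauchy's estimates the same is true on a fixed smaller annulus,
and there
\[
\Psi = 1 - 2(h+1)^{-1} = 1 - 2B^{-1}(U-u)T^{-1}(B^*)^{-1}
\]
gives the continuation.

For $|u| < 1$ we have $1 - \Psi^*\Psi = 4(h^*+1)^{-1}(\re h)(h+1)^{-1}$, and
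\[
\re h = (1-|u|^2)B^*(U^*-\bar u)^{-1}(U-u)^{-1}B + \re g .
\]
Since $(U-u)^{-1}B(h+1)^{-1} = T^{-1}(B^*)^{-1}$ is bounded, $\Psi^*\Psi = 1$ on $C_j$.
Factoring $h+1$ in the opposite order, with $(U+u)+(U-u)g_1$ in place of $T$, gives
$\Psi\Psi^* = 1$ on $C_j$. By the identity theorem, $\Psi(x)^{-1} = \Psi(x^*)^*$, where
$x^*$ is the reflection of $x$ in $C_j$. Fix $1 < R_1 < R_2$ close enough to $1$. For
$R_1 \le |u(x)| \le R_2$ the point $x^*$ stays in a compact subset of $D$, and this
gives $\theta$.
\ep

The next lemma adds a small quadratic correction to $\Psi/2$ that removes all powers
$u_j^n$ with $n > N$.

\begin{lemma}
\label{lemdiv}
Fix $1 < \lambda < 1/\theta$. There is a uniform $N_0$ such that the following holds for
$N \ge N_0$ and $\Psi$ as in Lemma~\ref{lemunif}. For $Z \in B(\HH)$ with $\|Z\| < \lambda$
there is a holomorphic $G_Z : D_{R_2} \to B(\HH)$, with $\|G_Z\| \le 1/8$ on $\overline D$,
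such that
\begin{equation}
\label{eqF}
\tfrac12(Z + \Psi(x)) + (\Psi(x)-Z)G_Z(x)(\Psi(x)-Z) = F(Z,\gamma_N(x)),
\end{equation}
where $F(Z,z)$ is holomorphic in $Z$ and affine in $z \in \C^{kN}$.
\end{lemma}
\bp
Let ${\mathcal X}$ be the Banach space of continuous functions
$\overline{D_{R_2}} \to B(\HH)$ that are holomorphic inside. Write $\|\cdot\|_R$ for the
supremum over $D_R$, and $M$ for various uniform constants. Let $S_Z(x)$ be the operator
$Y \mapsto (\Psi(x)-Z)Y(\Psi(x)-Z)$ on $B(\HH)$. On the collar
$\overline{D_{R_2}} \setminus D_{R_1}$ it has a uniformly bounded inverse, because
$\lambda\theta < 1$. For $y \in {\mathcal X}$ and $i = 1,2$, put
\[
J_i(x) = \frac1{2\pi \sqrt{-1}}\int_{\partial D_{R_i}} \frac{S_Z(t)^{-1}y(t)}{t-x}\,dt .
\]
Then $J_2 - J_1$ equals $S_Z^{-1}y$ inside the collar, and equals $0$ on $D_{R_1}$. So
$\Lambda_Zy := J_2$ is in ${\mathcal X}$, and $K_Zy := S_Z\Lambda_Zy - y$ equals $S_ZJ_1$ on
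$\partial D_{R_2}$. Hence
\begin{equation}
\label{eqK}
\|\Lambda_Zy\|_1 \le M\|y\|_{R_1}, \qquad \|K_Zy\|_{R_2} \le M\|y\|_{R_1} .
\end{equation}
Both operators depend holomorphically on $Z$.

Each $y \in {\mathcal X}$ has a Laurent expansion
$y_0 + \sum_j\sum_{n\ge1} y_{j,n}u_j^n$, with $\|y_{j,n}\| \le R_2^{-n}\|y\|_{R_2}$.
Let $\Pi y$ be the sum of $y_0$ and the terms with $n \le N$. Then
\[
\|y - \Pi y\|_{R_1} \le M(R_1/R_2)^N\|y\|_{R_2} .
\]
By \eqref{eqK}, for large $N$ the operator $K_Z(1-\Pi)$ has norm at most $1/2$ on
${\mathcal X}$. Let
\[
y_Z = -\tfrac12\big(1 + K_Z(1-\Pi)\big)^{-1}\Psi, \qquad G_Z = \Lambda_Z(1-\Pi)y_Z .
\]
Then $\|G_Z\|_1 \le M(R_1/R_2)^N$, which is at most $1/8$ for large $N$, and
\[
S_ZG_Z = (1-\Pi)y_Z + K_Z(1-\Pi)y_Z = -\Pi y_Z - \tfrac12\Psi .
\]
So the left-hand side of \eqref{eqF} is $\frac12Z - \Pi y_Z(x)$, which has the required form.
\ep

{\sc Proof of Theorem \ref{thmB2}.}
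Let $N \ge N_0$, and let $\Psi$ and $F$ be as in Lemma~\ref{lemdiv}.

{\sc Claim 1.} If $\|Z\| < 1$, then $\|F(Z,\gamma_N(x))\| \le 1$ for all $x \in D$, and
$\|F(Z,\gamma_N(x_0))\| \le 5/8$.

The map
\[
\z \mapsto (1-ZZ^*)^{-1/2}(\z+Z)(1+\z Z^*)^{-1}(1-Z^*Z)^{1/2}
\]
is holomorphic near $\overline\D$, is unitary on $\T$, and sends $0$ to $Z$. By the
maximum principle, it is enough to prove both bounds when $Z$ is unitary. The second is
then clear, as $\Psi(x_0) = 0$. For the first we may assume that $x \in \partial D$. Then
$V = Z^*\Psi(x)$ is unitary. Put $C = (V+1)/2$ and $S = (V-1)/2$. These are normal, with
$|C|^2 + |S|^2 = 1$, and
\[
Z^*F(Z,\gamma_N(x)) = C + SG'S, \qquad G' = 4G_Z(x)Z, \quad \|G'\| \le \tfrac12 .
\]
For unit vectors $\xi$ and $\eta$,
\begin{align*}
|\langle (C+SG'S)\xi,\eta\rangle|
&\le \big\||C|^{1/2}\xi\big\|\,\big\||C|^{1/2}\eta\big\|
 + \tfrac12\big\||S|\xi\big\|\,\big\||S|\eta\big\| \\
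&\le \big\|\,|C| + \tfrac12|S|^2\,\big\| \ \le\ 1,
\end{align*}
by the Cauchy--Schwarz inequality and the fact that $t + \frac12(1-t^2) \le 1$.
\oec

{\sc Claim 2.} There is a holomorphic map $\Phi$ from $\Om_N$ to the open unit ball of
$B(\HH)$ with $\Phi \circ \gamma_N = \Psi$.

Given a compact subset of $\Om_N$, there is $t > 0$ such that each of its points is
$z = t\gamma_N(x_0) + (1-t)z'$ with $z' \in \Om_N$. As $F$ is affine in $z$, Claim 1 gives
$\|F(Z,z)\| \le 1 - 3t/8$ for $\|Z\| < 1$. By the Earle--Hamilton theorem \cite{eh70},
$F(\cdot,z)$ has a unique fixed point $\Phi(z)$ in the open unit ball, and the iterates
of $0$ converge to it at a rate that depends only on $t$. So $\Phi$ is holomorphic. By
\eqref{eqF}, $\Psi(x)$ is a fixed point of $F(\cdot,\gamma_N(x))$.
\oec

Now let $\phi$ be holomorphic on $D$, with values in the open unit ball of the
$n$-by-$n$ matrices. We show that it extends to a map of $\Om_N$ into this ball. After
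composing with an automorphism of the ball, we can assume that $\phi(x_0) = 0$. By
Lemma~\ref{lemfull}, $(1+\phi)(1-\phi)^{-1}$ is the compression to $\C^n$ of the function
$h = (1+\Psi)(1-\Psi)^{-1}$ of a full model. Let $H$ be the compression to $\C^n$ of
$(1+\Phi)(1-\Phi)^{-1}$. Then $\re H > 0$, and $(H-1)(H+1)^{-1}$ is the desired extension.
Scaling and a normal families argument give norm preserving extensions of all bounded
functions.
\ep

\section{Isometric linear extension operators}
\label{secC}

{\sc Proof of Theorem \ref{thmC}.}
By Theorem~\ref{thmA} we can identify $\V$ with a circle domain $D$ that has $k$ boundary
circles. It suffices to show that $k = 1$, for then an extension of the identity map of
$\D$ is a retraction.

Fix $p \in D$. For $q \neq p$, let $\phi = \phi_{p,q}$ and $s = \phi(q)$, and let $f$ be as
in Theorem~\ref{thmlem}. The map $\phi$ is proper and takes each boundary circle onto
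$\T$, so $\deg\phi \ge k$. Define a contraction $T : H^\infty(D) \to H^\infty(\D)$ by
$Tg = (Eg)\circ f$. Then $Tg(0) = g(p)$ and $Tg(s) = g(q)$. The maximum principle and the
Schwarz lemma give $T1 = 1$ and $T\phi = \z$. If $\chi$ is a character of
$L^\infty(\T)$, then $\chi \circ T$ is represented by a probability measure on $\Gamma$,
and $\phi$ must equal the unimodular number $\chi(\z)$ on its support. Therefore
$T(\phi g) = \z\,Tg$ for all $g$.

Let $\ell_qg = (Tg)'(0)$. Then $\ell_q(\phi g) = g(p)$, so $\ell_q$ annihilates the ideal
generated by $(x-p)\phi$. Thus $\ell_q g$ depends on only finitely many derivatives of $g$
at finitely many points. By the chain rule, all the $\ell_q$ lie in the span of the $d$
functionals $g \mapsto \partial_j(Eg)(p)$, so finitely many of them span the rest. Hence
there are a finite set $F \ni p$ and an integer $m$, independent of $q$, such that
$\ell_qg$ depends only on the $m$-jets of $g$ on $F$.

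{\sc Claim.} Every zero of $\phi_{p,q}$ lies in $F$.

Suppose $\phi(b) = 0$ and $b \notin F$. Let ${\mathcal B} = \frac{x-p}{x-b}H^\infty(D)$, with
the norm of $L^\infty(\partial D)$, and let $u$ be in its unit ball. Then $\phi u$ is in the
unit ball of $H^\infty(D)$. If $g$ is a polynomial with the same $m$-jets as $u$ on $F$, then
$\ell_q(\phi u) = \ell_q(\phi g) = g(p) = 0$. So $T(\phi u)$ has a double zero at $0$, and
\[
s|u(q)| = |T(\phi u)(s)| \le s^2 .
\]
Thus $\phi$ maximizes $|u(q)|$ over the unit ball of ${\mathcal B}$. By $H^1$--$H^\infty$
duality \cite{fis83}, there is a nonzero differential
\[
\eta = \frac{(x-b)\,g_0(x)}{(x-p)(x-q)}\,dx, \qquad g_0 \in H^1(D),
\]
with $\phi\eta \ge 0$ along $\partial D$. By reflection $\phi\eta$ is a meromorphic
differential on the double of $D$. The double has genus $k-1$, so the divisor of
$\phi\eta$ has degree $2k-4$. But there are no poles on $\partial D$, and each half of the
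double contributes at least $\deg\phi - 1 \ge k-1$ to this degree. This is a contradiction.
\oec

By Proposition~\ref{propcont} and Hurwitz's theorem, the zero divisor of $\phi_{p,q}$ is
therefore independent of $q$, and so is the function $|\phi_{p,q}|$. Consequently a single
proper map $\phi$ satisfies $|\phi(q)| = c_D(p,q) \ge |q-p|/2$ for all $q$. It has degree
one, so $k = 1$.
\ep

\section{Almost isometric extension operators}
\label{secD}

{\sc Proof of Theorem \ref{thmD}.}
By Forn\ae ss's embedding theorem \cite{for76}, we can assume that $G = M \cap \Om_0$,
where $\Om_0 \subset \C^m$ is a smoothly bounded strongly convex domain and $M$ is a closed
complex submanifold of $\C^m$ transversal to $\partial\Om_0$. Assume $0 \in G$. By Henkin's
theorem \cite{hen72} there is a bounded linear extension operator
$E_0 : H^\infty(G) \to H^\infty(\Om_0)$. Let $b = \|E_0\|$, and fix $0 < \vare < 1$.
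Throughout, $f$ ranges over the unit ball of $H^\infty(G)$.

Write $\Om_0 = \{\delta > 0\}$, where $-\delta$ is a strongly convex defining function. If
$\mu$ is a finitely supported probability measure on $G$ with barycenter $z$, then Taylor's
formula gives
\begin{equation}
\label{eqvar}
\int |x-z|^2\,d\mu(x) \le C\delta(z).
\end{equation}

{\sc Claim 1.} There is $\delta_0 > 0$ such that $|E_0f(z)| \le 1+\vare$ whenever
$z \in \conv G$ and $\delta(z) \le \delta_0$.

Write $\delta = \delta(z)$. Applying Taylor's formula and \eqref{eqvar} to generators of the
ideal of $M$ near $\overline{\Om_0}$, we get $\dist(z,M) = O(\delta)$. Let $\Pi$ be the complex
tangent hyperplane at $z$ to the level set of the defining function. If $\delta$ is small,
transversality and the implicit function theorem give $x \in M \cap \Pi$ with
$|x-z| = O(\delta)$. On the other hand, $\Om_0$ contains the ball in $\Pi$ with center $z$ and
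radius $c\sqrt\delta$, for a fixed $c>0$. So $x \in G$, and the Schwarz lemma gives
$|E_0f(z) - f(x)| = O(\sqrt\delta)$.
\oec

{\sc Claim 2.} For each $\delta' > 0$ there is a linear map $P$ from $H^\infty(G)$ into a finite
dimensional space of polynomials such that
\[
\|Pf\|_G \le 1+2\vare, \qquad \|Pf\|_{\Om_0} \le b+\vare, \qquad
\|Pf - E_0f\|_{\{\delta\ge\delta'\}} \le 2\vare .
\]

For $t < 1$ let $f_t(z) = E_0f(tz)$. If $t$ is close to $1$, then Cauchy's estimates give
$|f_t - E_0f| \le \vare$ on $\{\delta \ge \delta'\}$, and also at every $x \in G$ with
$\delta(tx) \ge \delta_0$. At the other points $x$ of $G$, Claim 1 applies to $tx$. So
$\|f_t\|_G \le 1+\vare$. Now expand $f_t$ in an orthonormal basis of the Bergman space of
$t^{-1}\Om_0$. The series converges uniformly on $\overline{\Om_0}$, uniformly in $f$. Truncate
it, and approximate the remaining basis functions by polynomials, with total error at most
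$\vare$.
\oec

Choose $P_1,\delta_1,P_2,\delta_2,\dots,P_n,\delta_n$ in turn. Let $P_i$ be given by Claim 2 with
$\delta' = \delta_{i-1}$. The polynomials $P_if$ have second derivatives bounded independently of
$f$, so by \eqref{eqvar} there is $0 < \delta_i < \delta_{i-1}$ such that
\[
\Big| \int P_if\,d\mu - P_if(z) \Big| \le \vare \qquad \text{whenever } \delta(z) \le \delta_i .
\]

Let $N \ge 1$ bound the degrees of all the $P_if$, and let $\gamma$ be the map whose components are
the monomials of degrees $1$ to $N$. Put $\V = \gamma(G)$ and $\Om = \conv\V$. By the maximum
principle, $\Om$ is a bounded convex domain in the complex affine span of $\V$. Also
$\V = \gamma(M) \cap \Om$, so $\V$ is a relatively polynomially convex submanifold.

For $y = \int\gamma\,d\mu \in \Om$, both the barycenter $z$ and $\int P_if\,d\mu$ are affine
functions of $y$. So
\[
E_if(y) = E_0f(z) - P_if(z) + \int P_if\,d\mu
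\]
defines a linear extension operator from $H^\infty(\V)$ to $H^\infty(\Om)$, of norm at most
$2b+4$. If $\delta(z) \ge \delta_{i-1}$, the first two terms cancel to within $2\vare$. If
$\delta(z) \le \delta_i$, the last two cancel to within $\vare$. In either case
$|E_if(y)| \le 1+4\vare$. For each $y$ this covers all but at most one value of $i$, so
\[
\Big\| \frac1n\sum_{i=1}^n E_i \Big\| \le 1 + 4\vare + \frac{2b+4}{n} .
\]
This is less than $\kappa$ if $\vare$ is small and $n$ is large.
\ep

Remark: In no dimension can Theorem~\ref{thmD} be improved to norm one, even if linearity is
dropped. Polynomial convexity entered Section~\ref{secA} only through Lemma~\ref{lempole}. For a
bordered Riemann surface part (i) of that lemma is classical, and part (ii) is not needed. So a
bordered surface $\{r < 0\}$ of positive genus is not a \car set for any bounded convex domain.
Taking the defining function $r$ strictly subharmonic, the same is true of the strongly
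pseudoconvex domain $\{ (x,y) : r(x) + |y|^2 < 0\}$, where $y \in \C^{n-1}$, since it retracts onto
the surface.

\section{Open Problems}

Theorems~\ref{thmA} and \ref{thmB} do not treat reducible curves, such as the crossed disks of
\cite{akm1}.

\begin{question}
Which reducible curves have the extension property in some bounded convex domain?
\end{question}

Products of circle domains are \car sets in convex domains, by Theorem~\ref{thmB} and the product
property of the \car distance \cite{jp13}.

\begin{question}
Which homotopy types occur for relatively polynomially convex \car sets in bounded convex domains?
Which occur for sets with the extension property?
\end{question}

\begin{question}
Does an isometric linear extension operator force a relatively polynomially convex subvariety of a
bounded convex domain to be a retract, in every dimension?
\end{question}

\begin{thebibliography}{99}

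\bibitem{ahr08} J. Agler, J. Harland and B. J. Raphael, Classical function theory, operator
dilation theory, and machine computation on multiply-connected domains,
{\em Mem. Amer. Math. Soc.} 191 (2008).

\bibitem{akm1} J. Agler, \L. Kosi\'nski and J. E. McCarthy, Norm preserving extensions of
holomorphic functions defined on varieties in $\C^n$, arXiv:2204.08517.

\bibitem{akm2} J. Agler, \L. Kosi\'nski and J. E. McCarthy, Complete norm preserving extensions of
holomorphic functions, arXiv:2204.08521.

\bibitem{aly19} J. Agler, Z. Lykova and N. J. Young, Geodesics, retracts, and the norm-preserving
extension property in the symmetrized bidisc, {\em Mem. Amer. Math. Soc.} 258 (2019).

\bibitem{am03} J. Agler and J. E. McCarthy, Norm preserving extensions of holomorphic functions
from subvarieties of the bidisk, {\em Ann. of Math.} 157 (2003), 289--312.

\bibitem{bg} J. A. Ball and M. Guerra Huam\'an, Convexity analysis and matrix-valued Schur class
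over finitely connected planar domains, arXiv:1109.3793.

\bibitem{bp78} E. Berkson and H. Porta, Semigroups of analytic functions and composition
operators, {\em Michigan Math. J.} 25 (1978), 101--115.

\bibitem{dm05} M. A. Dritschel and S. McCullough, Boundary representations for families of
representations of operator algebras and spaces, {\em J. Operator Theory} 53 (2005), 159--167.

\bibitem{eh70} C. J. Earle and R. S. Hamilton, A fixed point theorem for holomorphic mappings,
{\em Proc. Sympos. Pure Math.} 16 (1970), 61--65.

\bibitem{fis69} S. D. Fisher, On Schwarz's lemma and inner functions,
{\em Trans. Amer. Math. Soc.} 138 (1969), 229--240.

\bibitem{fis83} S. D. Fisher, {\em Function Theory on Planar Domains}, Wiley, 1983.

\bibitem{for76} J. E. Forn\ae ss, Embedding strictly pseudoconvex domains in convex domains,
{\em Amer. J. Math.} 98 (1976), 529--569.

\bibitem{gou98} T. Gouma, Ahlfors functions on non-planar Riemann surfaces whose double are
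hyperelliptic, {\em J. Math. Soc. Japan} 50 (1998).

\bibitem{ghw08} K. Guo, H. Huang and K. Wang, Retracts in polydisk and analytic varieties with the
$H^\infty$-extension property, {\em J. Geom. Anal.} 18 (2008), 148--171.

\bibitem{hei85} M. Heins, Extreme normalized analytic functions with positive real part,
{\em Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985).

\bibitem{hen72} G. M. Henkin, Continuation of bounded holomorphic functions from submanifolds in
general position to strictly pseudoconvex domains,
{\em Izv. Akad. Nauk SSSR Ser. Mat.} 36 (1972), 540--567.

\bibitem{jp13} M. Jarnicki and P. Pflug, {\em Invariant Distances and Metrics in Complex Analysis},
2nd ed., de Gruyter, 2013.

\bibitem{kne07} G. Knese, Function theory on the Neil parabola, {\em Michigan Math. J.} 55 (2007).

\bibitem{km19} \L. Kosi\'nski and J. E. McCarthy, Norm preserving extensions of bounded holomorphic
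functions, {\em Trans. Amer. Math. Soc.} 371 (2019).

\bibitem{km25} \L. Kosi\'nski and J. E. McCarthy, Carath\'eodory sets in the tridisk,
arXiv:2505.05746.

\bibitem{km26a} \L. Kosi\'nski and J. E. McCarthy, Totally geodesic sets and Carath\'eodory geometry
in the polydisk, arXiv:2611.28931.

\bibitem{km26b} \L. Kosi\'nski and J. E. McCarthy, Extension sets and Ando sets in the tridisk,
arXiv:2612.29832.

\bibitem{kz21} \L. Kosi\'nski and W. Zwonek, Extension property and universal sets,
{\em Canad. J. Math.} 73 (2021).

\bibitem{lem81} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la
boule, {\em Bull. Soc. Math. France} 109 (1981), 427--474.

\bibitem{mac19} K. Maciaszek, On polynomial extension property in $n$-disc, arXiv:1903.02766.

\bibitem{rud69} W. Rudin, {\em Function Theory in Polydiscs}, Benjamin, 1969.

\bibitem{yam01} A. Yamada, Ahlfors functions on compact bordered Riemann surfaces,
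{\em J. Math. Soc. Japan} 53 (2001), 261--283.

\end{thebibliography}

\end{document}
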